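# A counting proof that linear perfect Lee codes of radius two exist only in dimensions one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horak and Grošek proved by computer search that there is no linear perfect 2-error-correcting Lee code in $\mathbb Z^n$ for $7\le n\le 12$. Leung and Zhou extended this to all $n\ge3$ by a group-ring argument with ten cases. We give a self-contained one-page proof for all $n\ge 3$. It lists the ways of writing an element of the quotient group as a sum of three terms, each zero or a signed generator. It then counts the entries of the list and adds them up.

## 1. Introduction

The Lee ball of radius two is
$$B=\{x\in\mathbb Z^n:\ |x_1|+\dots+|x_n|\le2\}.$$
It consists of $0$, the vectors $\pm e_i$ and $\pm2e_i$, and the vectors $\pm e_i\pm e_j$ with $i<j$. Its size is therefore
$$N=2n^2+2n+1.$$

A *linear $PL(n,2)$ code* is a subgroup $L\le\mathbb Z^n$ such that the translates $\ell+B$, $\ell\in L$, partition $\mathbb Z^n$. Equivalently, the quotient map $\mathbb Z^n\to\mathbb Z^n/L$ restricts to a bijection from $B$ onto $\mathbb Z^n/L$.

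**Theorem.** *There is no linear $PL(n,2)$ code for any $n\ge3$. In particular, there is none for $7\le n\le12$.*

This is the linear radius-two case of the Golomb–Welch conjecture [1].

### Previous proofs

The range $7\le n\le12$ is the main nonexistence theorem of Horak and Grošek [2], who proved it by a backtracking computer search. Their results on quasi-perfect codes are not considered here.

Kim [3] used symmetric polynomials to exclude certain dimensions in which $N$ is prime. Zhang and Zhou [4] used characters and algebraic number theory to exclude infinitely many dimensions, leaving eight open in the range $3\le n\le100$.

Leung and Zhou [5] proved the theorem for all $n\ge3$, and theirs is the simplest earlier proof known to me. They study two products in a group ring, one modulo 3 and one modulo 5, and constrain the coefficients by inclusion–exclusion. They then treat ten cases: $3\mid n$, $5\mid n$, and the eight remaining classes modulo 15. For some small dimensions they rely on [4].

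In 2026, Chen, Huang and Luo posted proofs of the Golomb–Welch conjecture for all radii, both for lattice tilings [6] and for arbitrary tilings [7]. The lattice paper quotes [5] for radius two. The paper [7] treats radius two within a framework of invariant means, contact identities and moment inequalities. It proves a stronger statement, and I make no line-by-line comparison with it.

### What is new and what is borrowed

The theorem is known, and the contribution of this note is the short proof. It has three cases of a few lines each. It uses no computer, group ring, character, second moment or reduction modulo 5, and no dimension needs separate treatment. The only outside fact used is Lagrange's theorem.

The proof rests on the two identities (1) below. The first, read modulo 3, is a combinatorial form of a congruence of Leung and Zhou [5]. I take the underlying partition, and the idea of summing it in the quotient group, from Chen, Huang and Luo [6, §3.2]. They develop these for radius at least three, as one ingredient of a much longer argument. Cases 1 and 2 below are radius-two counterparts of their count of "minimum fibers".

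Two observations turn this device into a complete proof at radius two:

1. The multipliers that arise, $2n+1$ and $2n+2$, are always coprime to $N$. Hence no estimates for their kernels are needed.
2. When $3\mid n$, the minimum-fiber count does not by itself give a contradiction. Applying the identities to three times a generator gives one immediately (Case 3).

Everything needed is proved below, and no result from these papers is assumed.

## 2. Proof of the theorem

Let $L$ be a linear $PL(n,2)$ code with $n\ge1$. We show that $n\le2$.

Put $G=\mathbb Z^n/L$, an abelian group of order $N$. Let $T\subseteq G$ be the image of $\{0,\pm e_1,\dots,\pm e_n\}$. Then
$$|T|=2n+1,\qquad |G\setminus T|=2n^2,\qquad \sum_{a\in T}a=0 .$$

Every sum of two of the vectors $0,\pm e_1,\dots,\pm e_n$ lies in $B$. Every nonzero vector of $B$ is such a sum in exactly one way, up to order. Since $B$ maps bijectively onto $G$, we obtain:

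> **(U)** Every nonzero element of $G$ is a sum of two, possibly equal, elements of $T$ in exactly one way, up to order.

Also $(2n+1)^2=2N-1$ and $n(2n+2)=N-1$, so $2n+1$ and $2n+2$ are coprime to $N$. Hence:

> **(I)** Multiplication by $2n+1$ and multiplication by $2n+2$ are injective on $G$.

**Two identities.** A *triple* is a multiset of three elements of $T$. Fix $g\in G\setminus T$, list all triples with sum $g$, and let $k=k(g)$ be their number. For each $a\in T$ we have $g-a\ne0$, so by (U) exactly one triple in the list contains $a$.

The $3k$ entries of the list therefore consist of one copy of each element of $T$, together with some *surplus* entries. A triple $\{a,a,b\}$ with $b\neq a$ supplies one surplus copy of $a$, and a triple $\{a,a,a\}$ supplies two.

Let $d(g)$ be the number of surplus entries, and let $s(g)\in G$ be their sum. Counting all the entries, and then adding them up, gives
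$$3k=2n+1+d(g),\qquad kg=s(g). \tag{1}$$
In particular, $d(g)\equiv n-1\pmod 3$ for every $g\notin T$.

**The total surplus.** If a triple $\{a,a,b\}$ has its sum outside $T$, then $a\ne0$ and $b\ne-a$. There are $2n$ choices of $a$. For each of them, the $2n-1$ choices $b\ne\pm a$ give one surplus entry each, and $b=a$ gives two. Hence
$$\sum_{g\notin T}d(g)\ \le\ 2n(2n+1)=4n^2+2n. \tag{2}$$
We now bound this sum, which has $2n^2$ terms, from below.

**Case 1: $n\equiv1\pmod3$.** Here $d(g)\in\{0,3,6,\dots\}$. If $d(g)=0$, then (1) gives $(2n+1)g=3kg=0$. By (I), $g=0$, contrary to $g\notin T$. So $d(g)\ge3$ for all $g\notin T$, and (2) gives $6n^2\le4n^2+2n$. Thus $n\le1$.

**Case 2: $n\equiv2\pmod3$.** Here $d(g)\in\{1,4,7,\dots\}$. Suppose $d(g)=1$, with surplus entry $a\in T\setminus\{0\}$. Then (1) gives $(2n+2)g=3kg=3a$, so by (I) the entry $a$ determines $g$. Hence at most $2n$ elements have $d(g)=1$, and all others have $d(g)\ge4$. Now (2) gives $8n^2-6n\le4n^2+2n$. Thus $n\le2$.

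**Case 3: $n\equiv0\pmod3$.** Here $d(g)\in\{2,5,8,\dots\}$. Since $N\equiv1\pmod 3$, the $2n$ elements $3a$ with $a\in T\setminus\{0\}$ are distinct. None of them lies in $T$. Indeed, if $3a=b\in T$, then $a+a=b+(-a)$. This contradicts (U), because $N$ is odd and so $2a\neq0$ and $-a\neq a$.

The list for $g=3a$ contains $\{a,a,a\}$. If $d(3a)=2$, then this triple supplies all the surplus, and (1) gives
$$(2n+3)a=k\cdot3a=2a.$$
So $(2n+1)a=0$, contrary to (I). Hence $d(g)\ge5$ for these $2n$ elements, and $d(g)\ge2$ for all others. Now (2) gives $4n^2+6n\le4n^2+2n$, which is impossible.

Therefore $n\le2$. ∎

## 3. Sharpness

Linear $PL(n,2)$ codes exist for $n=1$ and $n=2$ [1]. They attain equality in Cases 1 and 2, respectively.

For $n=1$, take $G=\mathbb Z_5$ and $T=\{0,\pm1\}$. The triples with sum $2$ are $\{1,1,0\}$ and $\{-1,-1,-1\}$. So $d(\pm2)=3$, and the total surplus is $6=4n^2+2n$.

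For $n=2$, take $G=\mathbb Z_{13}$ and $T=\{0,\pm1,\pm5\}$. The elements outside $T$ are $\pm2,\pm3,\pm4,\pm6$, and the identities (1) can be read off from the table.

| $g$ | triples with sum $g$ | $k$ | $d(g)$ | $s(g)$ |
|---|---|---|---|---|
| $2$ | $\{1,1,0\},\ \{-5,-5,-1\},\ \{5,5,5\}$ | 3 | 4 | 6 |
| $3$ | $\{1,1,1\},\ \{-1,-1,5\},\ \{-5,-5,0\}$ | 3 | 4 | 9 |
| $4$ | $\{5,-1,0\},\ \{-5,-5,1\}$ | 2 | 1 | 8 |
| $6$ | $\{5,1,0\},\ \{-1,-1,-5\}$ | 2 | 1 | 12 |

Including negatives, exactly $2n=4$ elements have $d(g)=1$, and the total surplus is $20=4n^2+2n$.
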